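\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vU}{\boldsymbol{U}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vR}{\boldsymbol{R}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ns}[1]{\boldsymbol{\nu}^{(#1)}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cmin}{c_{\min}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\mumax}{\mu_{\max}}

\begin{document}

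\title[Convergence Thresholds without Cone Vectors]{Convergence Thresholds of Newton's Method\\ without Cone Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vX=\vf(\vX)$ be a strongly connected system of quadratic equations with non-negative coefficients. Esparza, Kiefer and Luttenberger gave an explicit number $k_{\vf}$ such that $\lceil k_{\vf}\rceil+i$ iterations of Newton's method produce $i$ valid bits of the least non-negative solution. Their proof and its later versions rest on a cone vector, obtained by compactness or from the Perron--Frobenius theorem. We give a short proof that needs no such vector. Comparing the Newton iterates with one another shows that after $k$ iterations some component has $k$ valid bits, and the equations themselves show that no other component is far behind. The proof is self-contained, including the existence of the iterates. It applies to every degree and gives a slightly smaller threshold.
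\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent This paper is about fixed-point equations
\[
\begin{array}{rcl}
X_1 & = & f_1(X_1,\ldots,X_n)\\
 & \vdots & \\
X_n & = & f_n(X_1,\ldots,X_n)
\end{array}
\]
whose right-hand sides are polynomials with non-negative real coefficients. They are known as \emph{monotone systems of polynomial equations} and written $\vX=\vf(\vX)$. If such a system has a non-negative solution, then it has a least one, $\vmu$. The termination probabilities of stochastic context-free grammars and of probabilistic pushdown automata are least solutions of this kind.

Etessami and Yannakakis \cite{EY09} showed that for strongly connected systems Newton's method, started at $\vzero$, converges to $\vmu$. Kiefer, Luttenberger and Esparza \cite{KLE07} showed that from some threshold on it gains one bit per iteration. The main theorem of Esparza, Kiefer and Luttenberger \cite[Theorem~3.2]{EKL08} makes this explicit: for quadratic strongly connected systems one can take the threshold
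\begin{equation}\label{eq:kf}
k_{\vf}=n\cdot\log\frac{\mumax}{\cmin\cdot\mumin\cdot\min\{\mumin,1\}}\;.
\end{equation}
Here $\cmin$ is the least nonzero coefficient of $\vf$, and $\mumin$ and $\mumax$ are the least and the greatest component of $\vmu$.

The proofs known to us of this theorem and its variants \cite{EKL08,EKL10,SEY15} follow one plan. After establishing that Newton's method is well-defined, they produce a \emph{cone vector}, that is, a positive vector $\vd$ with $\vf'(\vmu)\vd\le\vd$. They bound the error by a multiple of $\vd$ that is halved in each iteration, and they bound the ratios between the components of $\vd$. The cone vector is not explicit. In \cite[Proposition~5.4]{EKL10} it comes from a compactness argument. The shortest route, pointed out there and taken by Stewart, Etessami and Yannakakis \cite{SEY15}, is to show by continuity that $\vf'(\vmu)$ has spectral radius at most $1$, and then to invoke the Perron--Frobenius theorem.

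We show that this part of the theory can be left out. The matrix $\vf'(\vmu)$ plays no role in our proof, and the theorem follows from two facts about the iterates themselves.
\begin{itemize}
\item The errors in any two components of an iterate differ by at most an explicit factor. This can be read off the equations, one monomial at a time.
\item Some component of the $k$-th iterate has $k$ valid bits. To see this, we measure the distance from the current iterate to a fixed later iterate as a fraction of its distance to $\vmu$. Each Newton step squares the bound on this fraction, because a Taylor remainder has no terms of degree less than two.
\end{itemize}
Neither fact depends on the system being quadratic, so higher degrees require no normal form. We also prove that the iterates exist and converge, so that no result of the papers above is assumed.

Several ingredients are borrowed. The proof of the first fact adapts the path argument that \cite{EKL08,EKL10,ESY12} apply to cone vectors. The existence of the iterates is due to \cite{EY09}, and bounding powers of the Jacobian by the error of Kleene iteration is an idea from \cite{EY09,EKL10}. The statement of the second fact also follows from the cone vector estimate of \cite{EKL08}. Our contribution is its direct proof by squaring, which we have not found in the literature. It resembles the doubling of the order of contact in Newton iteration for power series and combinatorial systems (see \cite{PSS12}).

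Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:threshold} states and proves the theorem, Section~\ref{sec:stochastic} derives the bounds for stochastic models, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Vectors are printed in bold, and $x_j$ is the $j$-th component of $\vx$. Inequalities between vectors or matrices are meant entrywise, and $\vx\prec\vy$ means that $x_j<y_j$ for all $j$. We write $\Id$ for the identity matrix, $\vf'$ for the Jacobian of $\vf$, and $\vf^r$ for the $r$-fold iterate of $\vf$. Logarithms are to base $2$.

\subsection{Monotone Systems of Polynomials}
A \emph{monotone system of polynomials (MSP)} is a vector $\vf$ of $n$ polynomials in $X_1,\ldots,X_n$ with non-negative coefficients. Both $\vf$ and $\vf'$ are monotone on non-negative vectors. We call $\vf$ \emph{linear} or \emph{quadratic} if its degree is at most $1$ or at most $2$, respectively.

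As in \cite{EKL08}, all MSPs are assumed to be feasible and clean. \emph{Feasible} means that there is a non-negative fixed point. The sequence $\vf^r(\vzero)$ increases and lies below every such point, so it converges to the least one, $\vmu$ (Kleene's theorem). \emph{Clean} means that $\vmu\succ\vzero$.

\begin{definition}
The \emph{dependence graph} of $\vf$ has an edge from $i$ to $j$ if $X_j$ occurs in $f_i$. An MSP is an \emph{scMSP} if this graph is strongly connected and has at least one edge.\footnote{The last condition, also imposed in \cite{EKL10}, only excludes the single equation $X=c$, which Newton's method solves in one step. For this equation the theorem of \cite{EKL08} is trivial if $\lceil k_{\vf}\rceil\ge0$, and otherwise refers to iterates with negative index.} A \emph{subsolution} of $\vf$ is a vector $\vx$ with $\vzero\le\vx\le\vmu$ and $\vx\le\vf(\vx)$.
\end{definition}

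\noindent Provided that the inverses exist, the \emph{Newton operator} and the \emph{Newton sequence} are
\[
\Ne(\vy)=\vy+(\Id-\vf'(\vy))^{-1}(\vf(\vy)-\vy),\qquad \ns{k}=\Ne^k(\vzero).
\]
For $\vy\ge\vzero$ consider the Taylor remainder
\[
\vR_{\vy}(\vU)=\vf(\vy+\vU)-\vf(\vy)-\vf'(\vy)\vU .
\]
It consists of the terms of $\vf(\vy+\vU)$ of degree at least two in $\vU$, and these have non-negative coefficients. Hence, for $\vv\ge\vzero$ and $0\le\tau\le1$,
\begin{equation}\label{eq:square}
\vzero\le\vu\le\tau\vv\quad\Longrightarrow\quad \vzero\le\vR_{\vy}(\vu)\le\tau^2\,\vR_{\vy}(\vv).
\end{equation}
If $\Ne(\vy)$ is defined, then every vector $\vx$ satisfies
\begin{equation}\label{eq:newton}
(\Id-\vf'(\vy))\,(\vx-\Ne(\vy))=\vR_{\vy}(\vx-\vy)-(\vf(\vx)-\vx),
\end{equation}
since both sides are equal to $\vx-\vf(\vy)-\vf'(\vy)(\vx-\vy)$. For $\vx=\vmu$ the last term vanishes, and \eqref{eq:newton} is the usual formula for the error of a Newton step.

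\section{A Threshold for scMSPs}\label{sec:threshold}

\begin{definition}
A vector $\vx$ has \emph{$i$ valid bits} of $\vmu$ if $|\mu_j-x_j|\le2^{-i}\mu_j$ for all $j$. A number $K\ge0$ is a \emph{threshold} for $\vf$ if $\ns{\lceil K\rceil+i}$ has $i$ valid bits of $\vmu$ for every integer $i\ge0$.
\end{definition}

\noindent We prove the following theorem, whose last sentence is the main theorem of \cite{EKL08}.

\begin{theorem}\label{thm:main}
Let $\vf$ be an scMSP of degree at most $D$, and put
\[
\alpha=\cmin\cdot\min\{\mumin,1\}^{D-1},\qquad
\ell_{\vf}=\log\frac{\mumax}{\mumin}+(n-1)\log\frac1\alpha\;.
\]
Then the Newton sequence is well-defined, and
\[
\vzero\le\vmu-\ns{k}\le 2^{\ell_{\vf}-k}\,\vmu\qquad\text{for all }k\ge0 .
\]
Hence every $K\ge\ell_{\vf}$ is a threshold. In particular, if $\vf$ is quadratic, then the number $k_{\vf}$ in \eqref{eq:kf} is a threshold.
\end{theorem}

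\noindent The bound can also be expressed through the size of the coefficients. The next statement implies the threshold $3n^2m+2n^2|\log\mumin|$ of \cite{EKL08}.

\begin{corollary}\label{cor:size}
If the coefficients of a quadratic scMSP are ratios of $m$-bit integers, then $2(n-1)(m+\max\{0,-\log\mumin\})$ is a threshold.
\end{corollary}

\noindent Fix $\vf$, $D$ and $\alpha$ as in the theorem. The proof has three steps. The first compares the errors in different components.

\begin{lemma}\label{lem:compare}
We have $\alpha\le1$, and every subsolution $\vx$ satisfies
\[
\mu_i-x_i\ \ge\ \alpha^{n-1}(\mu_j-x_j)\qquad\text{for all }i,j .
\]
In particular, either $\vx=\vmu$ or $\vx\prec\vmu$.
\end{lemma}

\begin{proof}
If there is an edge from $i$ to $j$, then $f_i$ has a term $X_j\,g(\vX)$, where $g$ is a nonzero coefficient times at most $D-1$ variables. Thus $g(\vmu)\ge\alpha$. No term of $f_i$ is larger at $\vx$ than at $\vmu$, so
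\[
\mu_i-x_i\ \ge\ f_i(\vmu)-f_i(\vx)\ \ge\ \mu_j\,g(\vmu)-x_j\,g(\vx)\ \ge\ (\mu_j-x_j)\,g(\vmu)\ \ge\ \alpha(\mu_j-x_j).
\]
Taking $\vx=\vzero$ and an edge leaving an index $i$ with $\mu_i=\mumin$ gives $\alpha\le1$. For arbitrary $i$ and $j$, apply the inequality along a path from $i$ to $j$ with at most $n-1$ edges.
\end{proof}

\noindent The second step is the convergence theorem of Etessami and Yannakakis \cite{EY09}. It is used without proof in \cite{EKL08}, and readers who accept it can skip to Proposition~\ref{prop:one}.

\begin{lemma}\label{lem:newton}
The Newton sequence is well-defined, consists of subsolutions, and increases to $\vmu$. The matrices $(\Id-\vf'(\ns{k}))^{-1}$ are non-negative. If $\vf$ is linear, then $\ns{k}=\vmu$ for all $k\ge1$; otherwise $\ns{k}\prec\vmu$ for all $k$.
\end{lemma}

\begin{proof}
Let $\vy\prec\vmu$ be a subsolution and $A=\vf'(\vy)$. The vectors $\vy^{(r)}=\vf^r(\vy)$ lie between $\vy$ and $\vmu$, and they converge to $\vmu$ because $\vy^{(r)}\ge\vf^r(\vzero)$. As Taylor remainders are non-negative,
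\[
A(\vmu-\vy^{(r)})\ \le\ \vf'(\vy^{(r)})(\vmu-\vy^{(r)})\ \le\ \vf(\vmu)-\vf(\vy^{(r)})\ =\ \vmu-\vy^{(r+1)} .
\]
So $A^r(\vmu-\vy)\le\vmu-\vy^{(r)}\to\vzero$. Since $A\ge0$ and $\vmu-\vy\succ\vzero$, it follows that $A^r\to0$. Therefore $\Id-A$ has trivial kernel, and letting $r\to\infty$ in $\sum_{s<r}A^s=(\Id-A)^{-1}(\Id-A^r)$ gives $(\Id-A)^{-1}\ge\Id$.

Thus $\vz=\Ne(\vy)$ is defined, and $\vz\ge\vf(\vy)\ge\vy$. Equation~\eqref{eq:newton} with $\vx=\vz$ and with $\vx=\vmu$ yields
\[
\vf(\vz)-\vz=\vR_{\vy}(\vz-\vy)\ge\vzero,\qquad
\vmu-\vz=(\Id-A)^{-1}\vR_{\vy}(\vmu-\vy)\ge\vzero ,
\]
so $\vz$ is a subsolution. If $\vf$ is linear, take $\vy=\vzero$: the remainder vanishes and the Jacobian is constant, so $\ns{k}=\vmu$ for all $k\ge1$. Otherwise $\vR_{\vy}$ has a nonzero term, so $\vR_{\vy}(\vmu-\vy)\ne\vzero$. Then $\vz\ne\vmu$, and $\vz\prec\vmu$ by Lemma~\ref{lem:compare}. Starting from $\vy=\vzero$, we can thus repeat the argument indefinitely. Finally, $\ns{k+1}\ge\vf(\ns{k})$ implies $\ns{k}\ge\vf^k(\vzero)$, so $\ns{k}\to\vmu$.
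\end{proof}

\noindent The third step takes the place of both the construction of a cone vector and the error estimate based on it.

\begin{proposition}\label{prop:one}
For every $k\ge0$ there is an index $p$ with $\mu_p-\nu^{(k)}_p\le2^{-k}\mu_p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:newton} we may assume that $\vf$ is not linear. Take a later iterate $\vx=\ns{N}$, where $N\ge k$, and put $t=\max_j x_j/\mu_j<1$. We claim that
\begin{equation}\label{eq:claim}
\vx-\ns{r}\ \le\ t^{2^r}\,(\vmu-\ns{r})\qquad\text{for }0\le r\le N .
\end{equation}
For $r=0$ this holds by the choice of $t$. Assume it for some $r<N$, and write $\vy=\ns{r}\le\vx$ and $G=(\Id-\vf'(\vy))^{-1}\ge0$. Using \eqref{eq:newton} for the subsolution $\vx$, then \eqref{eq:square}, and then \eqref{eq:newton} for $\vmu$, we get
\[
\vx-\ns{r+1}\ \le\ G\,\vR_{\vy}(\vx-\vy)\ \le\ t^{2^{r+1}}\,G\,\vR_{\vy}(\vmu-\vy)\ =\ t^{2^{r+1}}(\vmu-\ns{r+1}) .
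\]
This proves \eqref{eq:claim}. For $r=k$ it says that $(1-t^{2^k})(\vmu-\ns{k})\le\vmu-\vx$. Evaluating this at an index $j$ with $x_j=t\mu_j$, we obtain
\[
\min_p\frac{\mu_p-\nu^{(k)}_p}{\mu_p}\ \le\ \frac{1-t}{1-t^{2^k}}\ =\ \frac1{1+t+\cdots+t^{2^k-1}}\;.
\]
The left-hand side does not depend on $N$. As $N\to\infty$ we have $t\to1$, and the right-hand side tends to $2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:newton}, $\ns{k}$ exists and is a subsolution. With $p$ as in Proposition~\ref{prop:one}, Lemma~\ref{lem:compare} gives, for every $j$,
\[
0\ \le\ \mu_j-\nu^{(k)}_j\ \le\ \frac{\mu_p-\nu^{(k)}_p}{\alpha^{n-1}}\ \le\ \frac{2^{-k}\mumax}{\alpha^{n-1}}\ =\ 2^{\ell_{\vf}-k}\mumin\ \le\ 2^{\ell_{\vf}-k}\mu_j .
\]
So $\ns{k}$ has $i$ valid bits whenever $k\ge\ell_{\vf}+i$. Both $\log(\mumax/\mumin)$ and $\log(1/\alpha)$ are non-negative. Hence $\ell_{\vf}\ge0$, and for $D=2$ we have
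\[
k_{\vf}=n\log\frac{\mumax}{\mumin}+n\log\frac1\alpha\ \ge\ \ell_{\vf}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Take $D=2$. Lemma~\ref{lem:compare} with $\vx=\vzero$ gives $\mumin\ge\alpha^{n-1}\mumax$, so $\ell_{\vf}\le2(n-1)\log(1/\alpha)$. It remains to use $\cmin\ge2^{-m}$.
\end{proof}

\section{Stochastic Models}\label{sec:stochastic}

\subsection{Probabilistic Pushdown Automata}
The nonzero termination probabilities of a probabilistic pushdown automaton form the least fixed point of a quadratic MSP, which therefore has $\mumax\le1$. For strict automata, among them the back-button processes, one also has $\vf(\vzero)\succ\vzero$. We refer to \cite{EKL08} for these models. The thresholds obtained there in the two cases, $n2^{n+2}m$ and $3nm$, follow from the next statement.

\begin{proposition}
Let $\vf$ be a quadratic scMSP with $\mumax\le1$ whose coefficients are ratios of $m$-bit integers. Then $n2^nm$ is a threshold. If $\vf(\vzero)\succ\vzero$, then so is $(2n-1)m$.
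\end{proposition}

\begin{proof}
With $D=2$ we have $\ell_{\vf}\le(n-1)m+n\log(1/\mumin)$. By induction on $r$, each nonzero component of $\vf^r(\vzero)$ is at least $2^{-m(2^r-1)}$. So $\vf^r(\vzero)\succ\vzero$ implies $\ell_{\vf}\le(n2^r-1)m$, and the case $r=1$ is the second claim. The support of $\vf^{r+1}(\vzero)$ contains that of $\vf^r(\vzero)$ and is determined by it, so the supports are constant from $r=n$ on. As $\vf$ is clean, $\vf^n(\vzero)\succ\vzero$, which gives the first claim.
\end{proof}

\subsection{An Example}
The estimates of Section~\ref{sec:threshold} can all be tight at once. The system
\[
X_1=X_2^2,\qquad X_2=\tfrac12X_1+\tfrac12
\]
has $\vmu=(1,1)$, $\alpha=\frac12$ and $\ell_{\vf}=1$. A Newton step from a point with second component $y<1$ replaces the first equation by $X_1=2yX_2-y^2$ and leads to $(y,\frac{1+y}2)$. Hence
\[
\vmu-\ns{k}=(2^{1-k},\,2^{-k})\qquad\text{for }k\ge1 .
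\]
The second component attains the bound of Proposition~\ref{prop:one}, the ratio of the two components attains that of Lemma~\ref{lem:compare}, and the first component attains that of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusions}

\noindent We have derived the threshold theorem of \cite{EKL08} from Taylor expansion and monotonicity, without cone vectors or spectral theory. The proof also separates the two parts of the statement. The rate of one bit per iteration comes from the exponent $2$ in \eqref{eq:square}, and in the best component it holds from the start. The coefficients and the number of equations enter only through Lemma~\ref{lem:compare}, which bounds the number of bits by which the worst component can trail the best.

\end{document}
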